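\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\mf}{\mathfrak}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\cay}{cay}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Matchings of tori and the finite Gan-Gross-Prasad problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C33; Secondary 22E50}

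\begin{abstract}
A theorem of Z.~Wang writes the Bessel multiplicities of finite unitary and special
orthogonal groups as products of multiplicities of unipotent representations. We give a
short proof, which starts from the basic properties of Deligne-Lusztig characters and does
not use Reeder's formula. The pairing of two Deligne-Lusztig characters is a signed count
of matchings between their eigenvalues, and a matching can be chosen one eigenvalue at a
time. One argument covers all the groups and all odd coranks.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The conjectures of Gross and Prasad \cite{GP} and of Gan, Gross and Prasad \cite{GGP1}
predict how a representation of a classical group over a local field restricts to a smaller
classical group. Over finite fields, such restrictions were studied by Thoma \cite{T},
Reeder \cite{R}, Gan, Gross and Prasad \cite{GGP2}, and Liu and Wang \cite{LW1,LW2}. Wang
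\cite{W} then proved that a finite Bessel multiplicity factors, under the Lusztig
correspondence, into multiplicities of unipotent representations. Our purpose is to give a
simpler proof of this factorization.

\subsection{Representations of finite classical groups}\label{sec1.1}

Let $k=\FF_q$ with $q$ odd. We write $F$ for Frobenius maps, and $\epsilon_L$ for $-1$
raised to the $k$-rank of a connected reductive group $L$. Let $E$ be $k\times k$,
$\FF_{q^2}$ or $k$; we speak of the \emph{linear}, \emph{unitary} and \emph{orthogonal}
cases. Let $V$ be a nondegenerate Hermitian space of dimension $n$ over $E$ (quadratic if
$E=k$), and let $G=G(V)$ be the identity component of its isometry group. Thus $G$ is
$\GL_n$, $\UU_n$ or a form of $\SO_n$. Matrices, traces and eigenvalues refer to the natural
$n$-dimensional module over $\bar k$.

Put $q_*=-q$ in the unitary case and $q_*=q$ otherwise. Let $\Gamma$ be an infinite cyclic
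group $\langle\gamma\rangle$, or $\langle\gamma\rangle\times\{\pm1\}$ in the orthogonal case.
It acts on $\bar k^\times$, with $\gamma^{-1}$ acting by $a\mapsto a^{q_*}$ and $-1$ by
$a\mapsto a^{-1}$. The orbit of $a$ is denoted by $[a]$. We attach to it a degree and a sign:
\[
(d_a,\kappa_a)=
\begin{cases}
(\#[a],\,1)&\text{in the linear case},\\
(\#[a],\,(-1)^{\#[a]})&\text{in the unitary case}.
\end{cases}
\]
In the orthogonal case, for $a\ne\pm1$, we put $d_a=\frac12\#[a]$ and define $\kappa_a=\pm1$
by $a^{q^{d_a}}=a^{\kappa_a}$.

Let $t$ be a semisimple element of $G^{*F}$, where $G^*$ is the dual group. We write
$a\notin t$ if $a$ is not an eigenvalue of $t$, and also $a\notin\chi$ if $(T,\chi)$ is dual
to $(T^*,t)$. In the orthogonal case suppose that $\pm1\notin t$. Then
\[
C:=C_{G^*}(t)=\prod_{[a]}G^*_{[a]}(t),
\]
where $G^*_{[a]}(t)$ is the restriction of scalars from $\FF_{q^{d_a}}$ of a general linear
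group (if $\kappa_a=1$) or a unitary group (if $\kappa_a=-1$), whose size is the multiplicity
of $a$ in $t$; see \cite[1.B]{AMR}. The Lusztig correspondence $\mathcal L_t$ is a bijection
from the series $\mathcal E(G^F,t)$ to the set of unipotent characters of $C^F$, whose linear
extension satisfies
\begin{equation}\label{lusztig}
\mathcal L_t(\epsilon_GR^G_{T^*,t})=\epsilon_CR^C_{T^*,1};
\end{equation}
see \cite[Chapter 13]{DM2}. We write $\mathcal L_t(\pi)=\bigotimes_{[a]}\pi[a]$. By \cite{LS},
the unipotent characters of $\GL_l$ and of $\UU_l$ are
\begin{equation}\label{unip}
\pi_\lambda=\pm\frac1{l!}\sum_{w\in\mathbb S_l}\chi_\lambda(w)R_{T_w,1},\qquad\lambda\vdash l.
\end{equation}
Here $\chi_\lambda$ is the irreducible character of the symmetric group indexed by $\lambda$,
with $\chi_{(l)}=1$, and $T_w$ is a maximal torus whose type is the cycle type of $w$.

\subsection{The main result}\label{sec1.2}

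Let $W\subset V$ be a nondegenerate subspace of odd codimension $2r+1$, and put $H=G(W)$. Let
$J=H\ltimes N$ be the Bessel subgroup of $G$ and $\nu$ the Bessel character of $J^F$; both
are recalled in subsection \ref{sec2.1}. Write $x\mapsto\bar x$ for the projection $J\to H$.
For class functions $\pi$ on $G^F$ and $\sigma$ on $H^F$, put
\[
m(\pi,\sigma)=\frac1{|J^F|}\sum_{x\in J^F}\pi(x)\,\ov{\nu(x)\sigma(\bar x)}.
\]
For representations this is the Gan-Gross-Prasad multiplicity
$\dim\mathrm{Hom}_{J^F}(\pi\otimes\bar\nu,\sigma)$. If $r=0$, it is
$\langle\pi,\sigma\rangle_{H^F}$.

Let $T\subset G$ and $S\subset H$ be $F$-stable maximal tori, let $\chi$ and $\eta$ be
characters of $T^F$ and $S^F$, and let $(T^*,t)$ and $(S^*,s)$ be the dual pairs. In the
orthogonal case assume that $\pm1\notin t$ and $\pm1\notin s$. An orbit $[a]$ occurring in $t$
or $s$ gives two groups with maximal tori, $(G^*_{[a]}(t),T^*_{[a]})$ and
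$(H^*_{[a]}(s),S^*_{[a]})$, which we regard as defined over $\FF_{q^{d_a}}$. Let
$(H'[a],S'[a])$ be the larger of the two (the first, if the sizes agree), and let $T^1[a]$ be
the torus of the other. Let $G'[a]\supset H'[a]$ be the group of the same type whose size is
greater by one. Complete $T^1[a]$ block diagonally to a rational maximal torus
$T'[a]=T''[a]\times T^1[a]$ of $G'[a]$, and take any character $\theta[a]$ of $T''[a]^F$ with
$1\notin\theta[a]$.

\begin{theorem}\label{main1}
Put $\epsilon_{[a]}=\epsilon_{T''[a]}$ and
$\epsilon_{t,s}=\epsilon_G\epsilon_H\prod_{[a]}\epsilon_{G'[a]}\epsilon_{H'[a]}$. Then
\[
\epsilon_{t,s}\,m(R^G_{T,\chi},R^H_{S,\eta})=\prod_{[a]}\epsilon_{[a]}
\bigl\langle R^{G'[a]}_{T'[a],\theta[a]\otimes1},R^{H'[a]}_{S'[a],1}\bigr\rangle_{H'[a]^F}.
\]
\end{theorem}

The case $r=0$ contains \cite[Theorem 1.1]{W}. There the sign $\epsilon_{t,s}$ is expressed
by counting eigenvalues. We state and prove instead the product of ranks that these counts
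are meant to evaluate. (For unitary groups it is Wang's $(-1)^{A_{t,s}+B_{t,s}}$, provided
that $B_{t,s}$ counts unitary factors only.)

Next let $\lambda\vdash l$ and $\mu\vdash l'$ with $l\ge l'$. As in \cite{W}, the number
$m(\pi_\lambda,\pi_\mu)=m(\pi_\mu,\pi_\lambda)$ has the following meaning. For unitary groups
it is the Bessel multiplicity if $l-l'$ is odd, and the Fourier-Jacobi multiplicity if $l-l'$
is even. For general linear groups it is the multiplicity of $\pi_\lambda$ in the restriction
to $\GL_l$ of the representation of $\GL_{l+1}$ parabolically induced from
$\tau\otimes\pi_\mu$, where $\tau$ is an irreducible generic representation of $\GL_{l+1-l'}$
whose parameter has no eigenvalue $1$. For $\kappa=\pm1$ and any two partitions, put
$n_j=\#\{i:\lambda_i=\mu_i=j\}$ and
\[
c_\kappa(\lambda,\mu)=
\begin{cases}
\prod_{j\ge1}(1+\kappa+\dots+\kappa^{n_j})&\text{if }|\lambda_i-\mu_i|\le1\text{ for all }i,\\
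0&\text{otherwise}.
\end{cases}
\]

\begin{theorem}\label{main2}
Let $\pi\in\mathcal E(G^F,t)$ and $\sigma\in\mathcal E(H^F,s)$, where $\pm1\notin t$ and
$\pm1\notin s$ in the orthogonal case. Write $\pi[a]=\pi_{\lambda_a}$ and
$\sigma[a]=\pi_{\mu_a}$. Then
\[
m(\pi,\sigma)=\prod_{[a]}c_{\kappa_a}(\lambda_a,\mu_a).
\]
Moreover $c_{\kappa_a}(\lambda_a,\mu_a)=m(\pi[a],\sigma[a])$, so that
\[
m(\pi,\sigma)=\prod_{[a]}m(\pi[a],\sigma[a]).
\]
For the identification of the Fourier-Jacobi factors, and only for that, we keep the standing
hypothesis of \cite{W,LW2} that $q$ is large.
\end{theorem}

This contains \cite[Theorems 1.2 and 1.3]{W}. The hypothesis in question is that, in the
groups concerned, every rational maximal torus has at least two Weyl group orbits of regular
characters trivial on the center. It enters through \cite[Theorem 1.1]{LW2}, which gives the
value of a unipotent Fourier-Jacobi multiplicity and is also used in \cite{W}. We quote that
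result in the last paragraph of the paper, after $m(\pi,\sigma)$ has been computed.

Wang's proof begins with Reeder's formula \cite{R} and its unitary version \cite{LW1}. These
come from an analysis of leading terms in $q$, based on Green polynomials. He factors the
formula by counting in the Weyl group of each type, and reaches $r>0$ by a separate reduction
to $r=0$. More recently Shi \cite{S1,S2} has obtained formulas for periods of Deligne-Lusztig
characters over general spherical subgroups. Those of \cite{S2} allow the Bessel character,
and rest on Springer sheaves and weight estimates.

We use none of these results. Our proof has two steps. First, the orthogonality of Green
functions reduces the pairing of two Deligne-Lusztig characters to the \emph{disjoint case},
in which $\chi=1$ and $1\notin\eta$. Second, in the disjoint case, multiplying the type of $T$
by a simple reflection only changes the sign of the pairing. Hence $R^G_{T,1}$ can be replaced
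by the Steinberg character, for which the computation takes a few lines. The outcome is the
signed count of matchings in Proposition \ref{formula}, which visibly factors. This count is a
form of Reeder's formula in the cases treated in \cite{R,LW1}, and our contribution is its
short derivation.

Several ingredients have known antecedents. Sorting the pairing by semisimple parts is the
first step in \cite{R} as well. The change of variables in Lemma \ref{sign} is that of
Shintani descent, as in \cite{DM1}. Lemma \ref{regular} is a variant of the relation between
disjoint spectra and regularity used in \cite{NV}, and shifted conormal spaces like the one in
that lemma appear in \cite{S2}. The Steinberg computation is close to that of Hiss and
Zalesski \cite{HZ}, and the calculation with symmetric groups is of the kind made in
\cite{AMR} for the Howe correspondence.

Section \ref{sec2} lists the facts that we quote, and Section \ref{sec3} defines matchings.
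The two steps occupy Sections \ref{sec4} and \ref{sec5}. Both theorems are deduced in
Section \ref{sec6}.

\section{Preliminaries}\label{sec2}

\subsection{The Bessel subgroup}\label{sec2.1}

Choose a basis $e_{-r},\dots,e_r$ of $W^\perp$ with $(e_i,e_{-i})=(-1)^i(e_0,e_0)$ and
$(e_i,e_j)=0$ for $i+j\ne0$. Let $P_0\subset G$ be the parabolic subgroup of block upper
triangular matrices for the ordering
\[
e_r,\ \dots,\ e_1,\ (W\oplus Ee_0),\ e_{-1},\ \dots,\ e_{-r}.
\]
Let $N$ be its unipotent radical, and $J=HN$. Gothic letters denote Lie algebras over
$\bar k$. Define $f\in\mf g^F$ by $fe_i=e_{i-1}$ for $i>-r$, $fe_{-r}=0$ and $fW=0$, and put
\[
\ell(x)=\tr(fx)=\sum_{-r<i\le r}x_{i,i-1}.
\]
Matrix multiplication shows that $\ell$ is a homomorphism $J\to\mathbb G_a$ trivial on $H$,
and that $\ell(Z^i)=0$ for $Z\in\mf j$ and $i\ge2$. This homomorphism is defined over $k$,
since the $E/k$-conjugate of $\ell(x)$ is $-\ell(x^{-1})=\ell(x)$. The Bessel character is
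$\nu=\psi\circ\ell$, where $\psi$ is a nontrivial character of $k$. Other normalizations amount
to rescaling the basis.

The group $G(W\oplus Ee_0)$ has $\dim S$ more positive roots than $H$. Hence, with $p$ the
characteristic of $k$,
\begin{equation}\label{ppart}
|G^F|_p=q^{\dim S}\,|J^F|_p .
\end{equation}

\subsection{Deligne-Lusztig characters}\label{sec2.2}

We write $G_y$ for the connected centralizer of a semisimple element $y$, and $Q^G_T$ for the
Green function, which takes integer values. Sums over $u$ always run over unipotent elements.
The following facts, valid for any connected reductive group, are in \cite{DL}; see also
\cite[Chapters 6 and 7]{C} and \cite[Chapter 10]{DM2}.

\begin{itemize}
\item[(D1)] For a Jordan decomposition $yu\in G^F$,
\[
R^G_{T,\chi}(yu)=\frac1{|G_y^F|}\sum_{g\in G^F,\ gyg^{-1}\in T}
\chi(gyg^{-1})\,Q^{G_y}_{g^{-1}Tg}(u).
\]
Moreover $Q^G_T(1)=\epsilon_G\epsilon_T|G^F|_{p'}/|T^F|$.

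\item[(D2)] For $F$-stable maximal tori $T_1$ and $T_2$,
\[
\frac1{|G^F|}\sum_{u\in G^F}Q^G_{T_1}(u)Q^G_{T_2}(u)
=\frac{\#\{g\in G^F:gT_1g^{-1}=T_2\}}{|T_1^F|^2}.
\]

\item[(D3)] Let $\Lambda(g,\mathcal X)$ be the Lefschetz number, with compact supports, of an
automorphism $g$ of finite order of a variety $\mathcal X$. It is additive in disjoint unions,
multiplicative in products, and unchanged by equivariant maps whose fibers are affine spaces
of a fixed dimension. If $g$ commutes with a Frobenius map $F_0$ of $\mathcal X$, then
$\Lambda(g,\mathcal X)$ is the value at $z=\infty$ of the rational function
$-\sum_{i\ge1}\#\{x\in\mathcal X:F_0^ix=gx\}\,z^i$.

\item[(D4)] If $TU$ is a Borel subgroup with unipotent radical $U$, then
$R^G_{T,\chi}(x)$ is the average over $y\in T^F$ of $\ov{\chi(y)}\Lambda((x,y),\mathcal Y)$.
Here $\mathcal Y=\{g\in G:g^{-1}F(g)\in U\}$, and $(x,y)$ acts by $g\mapsto xgy$.

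\item[(D5)] Let $\mathcal B$ be the flag variety, $W_G$ the Weyl group and $\pos$ the relative
position. Put $\mathcal X(w)=\{\beta\in\mathcal B:\pos(\beta,F\beta)=w\}$ and
$R_w(x)=\Lambda(x,\mathcal X(w))$. Each $R^G_{T,1}$ equals $R_w$ for some $w\in W_G$ with
$\sgn(w)=\epsilon_G\epsilon_T$.

\item[(D6)] The Steinberg character is $\St=|W_G|^{-1}\sum_w\sgn(w)R_w$. Its value at a
semisimple element $y$ is $\epsilon_G\epsilon_{G_y}|G_y^F|_p$, and it vanishes elsewhere.
\end{itemize}

\section{Maximal tori and matchings}\label{sec3}

Let $\Omega_T$ be the set of coordinate cocharacters of $T$. These are the cocharacters
$\omega$ for which $\omega(z)$ has eigenvalues $(z,1,\dots,1)$, or $(z,z^{-1},1,\dots,1)$ in the
orthogonal case. The group $\Gamma$ acts on $\Omega_T$: the element $\gamma$ acts by the rule
$F(\omega(z))=(\gamma\omega)(z^{q_*})$, and $-1$ acts by inversion. Define $\Omega_S$ in the
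same way.

A $\Gamma$-stable subset $D\subset\Omega_S$ generates an $F$-stable subtorus $S_D$, and $S$ is
the direct product of the $S_O$ over the orbits $O$. We have
\[
|S_O^F|=q^{\dim S_O}-\kappa_O,\qquad\kappa_O=\pm1,
\]
and we put $\kappa_D=\prod_{O\subset D}\kappa_O$. The coordinates of an element of $S_O^F$ are
obtained from one another by Frobenius and inversion. So if one of them is $1$, all are.

Let $V^D$ and $W^D$ be the fixed spaces of $S_D$, and let $W_D$ be their common orthogonal
complement, in $V$ and in $W$ respectively. The pair $W^D\subset V^D$ again has codimension
$2r+1$. Denote its groups by $G^D$, $H^D$ and $J^D$; its Bessel character is the restriction of
$\nu$. We have $S=S_D\times S^D$, with $S^D$ a maximal torus of $H^D$. Furthermore
\begin{equation}\label{ranks}
\epsilon_{G^D}\epsilon_{H^D}=\kappa_D\,\epsilon_G\epsilon_H .
\end{equation}
Indeed, in the linear, unitary and orthogonal cases, $\kappa_D$ is respectively $1$,
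$(-1)^{\dim W_D}$, and the type $\pm$ of the even-dimensional space $W_D$. So \eqref{ranks} can
be read off from the $k$-ranks $l$, $\lfloor l/2\rfloor$, $l$, $l$, $l-1$ of $\GL_l$, $\UU_l$,
$\SO_{2l+1}$, $\SO^+_{2l}$, $\SO^-_{2l}$.

A \emph{matching} of $S$ with $T$ is a $\Gamma$-equivariant injection $\phi:D\to\Omega_T$,
defined on a $\Gamma$-stable subset $D\subset\Omega_S$, possibly empty. It determines an
embedding $S_D\to T$ over $k$, also denoted by $\phi$. We call $\phi$ \emph{compatible} with
$(\chi,\eta)$ if $\chi\circ\phi=\eta$ on $S_D^F$. In a sum over matchings, $D$ always denotes
the domain of $\phi$.

\begin{lemma}\label{match}
The matchings with domain $D$ are exactly the maps $S_D\to T$ given by conjugation by elements
$g\in G^F$. The elements $g$ that give one matching form a coset of $(S_D\times G^D)^F$.
\end{lemma}

\begin{proof}
Conjugation by an element of $G^F$ preserves eigenvalues and commutes with $F$, so such a map
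is a matching. Conversely, a matching is induced by an element of $G(\bar k)$ carrying the
weight lines of $S_D$ in $W_D$ to the corresponding weight lines of $T$. In the orthogonal case
this uses Witt's theorem, and the determinant can be corrected by the reflection in $e_0$. The
elements that induce the matching form an $F$-stable coset of the connected group
$C_G(S_D)=S_D\times G^D$. Now apply Lang's theorem.
\end{proof}

If $g\in G^F$ induces $\phi$, then $g^{-1}Tg=S_D\times T^\phi$. Here $T^\phi$ is a maximal torus
of $G^D$, well defined up to rational conjugacy, and $g$ identifies $\Omega_{T^\phi}$ with
$\Omega_T\setminus\phi(D)$. The matchings $\phi'$ that extend $\phi$ therefore correspond to
the matchings $\phi''$ of $S^D$ with $T^\phi$. Composing the conjugating elements shows that
$T^{\phi'}=(T^\phi)^{\phi''}$.

Finally, $\Omega_T$ is the set of weights of $T^*$ on the natural module of $G^*$. An element
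$t\in T^{*F}$ is thus the same as a $\Gamma$-equivariant map $t:\Omega_T\to\bar k^\times$, whose
values are the eigenvalues of $t$. Since duality of tori is functorial,
\begin{equation}\label{labels}
\phi\text{ is compatible with }(\chi,\eta)\iff t\circ\phi=s|_D .
\end{equation}
Similarly, $1\notin\eta$ means that $\eta$ is nontrivial on every $S_O^F$. Such characters
exist, because $q\ge3$.

\section{Reduction to the disjoint case}\label{sec4}

In this section and the next, the eigenvalues $\pm1$ are allowed in all cases.

\begin{lemma}\label{jordan}
For a class function $\pi$ on $G^F$,
\[
m(\pi,R^H_{S,\eta})=\sum_{y\in S^F}\frac{\ov{\eta(y)}}{|J_y^F|}
\sum_{u\in J_y^F}\pi(yu)\,\ov{\nu(u)}\,Q^{H_y}_S(\bar u).
\]
\end{lemma}

\begin{proof}
By the Schur-Zassenhaus theorem, the semisimple elements of $J^F$ above a semisimple element
$y\in H^F$ are its $|N^F|/|C_N(y)^F|$ conjugates under $N^F$. Hence
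\[
m(\pi,R^H_{S,\eta})=\frac1{|H^F|}\sum_{y\in H^F\text{ semisimple}}\frac1{|C_N(y)^F|}
\sum_{u\in J_y^F}\pi(yu)\,\ov{\nu(u)}\,\ov{R^H_{S,\eta}(y\bar u)}.
\]
Insert (D1) for $H$ and use $J_y=H_yC_N(y)$. All the conjugating elements of $H^F$ make the
same contribution, and the lemma follows.
\end{proof}

The \emph{support} of $y\in S^F$ is the union of the orbits $O$ for which the component of $y$
in $S_O$ is nontrivial. If $y$ has support $D$, then it has no eigenvalue $1$ on $W_D$.
Therefore
\begin{equation}\label{cent}
G_y=L\times G^D,\qquad H_y=L\times H^D,\qquad J_y=L\times J^D,
\end{equation}
with the same group $L=G(W_D)_y$ in all three places. This allows us to apply (D2) to $L$.

\begin{proposition}\label{reduction}
For each $D$, choose a character $\eta^D$ of $(S^D)^F$ with $1\notin\eta^D$. Then
\[
m(R^G_{T,\chi},R^H_{S,\eta})=\sum_{\phi\ \mathrm{compatible}}
m\bigl(R^{G^D}_{T^\phi,1},R^{H^D}_{S^D,\eta^D}\bigr).
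\]
\end{proposition}

\begin{proof}
Denote the unipotent part of the pairing by
\[
I(T,S)=\frac1{|J^F|}\sum_{u\in J^F}Q^G_T(u)\,\ov{\nu(u)}\,Q^H_S(\bar u),
\]
and likewise for the pairs $W^D\subset V^D$. We shall not need its value.

Take $\pi=R^G_{T,\chi}$ in Lemma \ref{jordan}, and fix $y\in S^F$ with support $D$. For
$g\in G^F$ with $gyg^{-1}\in T$, write $g^{-1}Tg=T_g'\times T_g''\subset L\times G^D$. By (D1) for
$G$, \eqref{cent}, and (D2) for $L$, the term indexed by $y$ is
\[
\frac{\ov{\eta(y)}}{|G_y^F|}\sum_{g\in G^F,\ gyg^{-1}\in T}\chi(gyg^{-1})\,
\frac{\#\{l\in L^F:lS_Dl^{-1}=T_g'\}}{|S_D^F|^2}\,I(T_g'',S^D).
\]
Replacing $g$ by $gl$, and then applying Lemma \ref{match}, turns this into
\[
\frac{\ov{\eta(y)}}{|(G^D)^F|\,|S_D^F|^2}\sum_{\substack{g\in G^F\\ gS_Dg^{-1}\subset T}}
\chi(gyg^{-1})\,I(T_g'',S^D)
=\sum_{\phi:D\to\Omega_T}\frac{\chi(\phi(y))\,\ov{\eta(y)}}{|S_D^F|}\,I(T^\phi,S^D).
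\]
Let $\delta_O(\phi)$ be $1$ if $\chi\circ\phi=\eta$ on $S_O^F$, and $0$ otherwise. Summing over
the $y$ with support $D$, and then over $D$, gives
\begin{equation}\label{expand}
m(R^G_{T,\chi},R^H_{S,\eta})=\sum_\phi I(T^\phi,S^D)
\prod_{O\subset D}\Bigl(\delta_O(\phi)-\frac1{|S_O^F|}\Bigr).
\end{equation}
After the product is expanded, the right side becomes
\[
\sum_{\phi\ \mathrm{compatible}}\ \ \sum_{\phi'\supset\phi}I(T^{\phi'},S^{D'})
\prod_{O\subset D'\setminus D}\Bigl(-\frac1{|S_O^F|}\Bigr),
\]
where $\phi':D'\to\Omega_T$ runs over all matchings that extend $\phi$. The inner sum is the
right side of \eqref{expand} for $(T^\phi,1)$ and $(S^D,\eta^D)$, since for these characters
every $\delta_O$ is zero.
\end{proof}

\section{The disjoint case}\label{sec5}

\subsection{Two lemmas of linear algebra}

Let $B_H$ be a Borel subgroup of $H$ containing $S$, not necessarily $F$-stable. Then
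$B=B_HN=S\ltimes U$ is a Borel subgroup of $J$. Write $b\mapsto b_S$ for the projections $B\to S$
and $\mf b\to\mf s$. For $\omega\in\Omega_S$, put $h_\omega=d\omega(1)\in\mf s$.

Since $q$ is odd, the form $\tr(XZ)$ is nondegenerate on $\mf g$, $\mf h$ and $\mf s$. We use
$\perp$ for orthogonal complements in $\mf g$. A parabolic subalgebra and its nilradical are
orthogonal complements of each other.

\begin{lemma}\label{regular}
Let $Y\in\mf s$ satisfy $\tr(Yh_\omega)\ne0$ for all $\omega\in\Omega_S$. Then every nilpotent
element $X\in f+Y+\mf b^\perp$ is regular in $\mf g$.
\end{lemma}

\begin{proof}
Let $X_W\in\mf h$ be the $W\times W$ block of $X$. As $X_W-Y$ is orthogonal to $\mf b_H$, it lies
in the nilradical of $\mf b_H$. So $\det(z-X_W)=\det(z-Y|_W)$. By hypothesis this polynomial
vanishes at $z=0$ to order $\delta$, where $\delta=1$ in the orthogonal case with $n$ even, and
$\delta=0$ otherwise.

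We also have $X-f\in\mf n^\perp=\mf p_0$. Delete the row $e_r$ and the column $e_{-r}$ of $z-X$,
and arrange the rest as follows:
\[
\text{rows }\ e_{r-1},\dots,e_0,W,e_{-1},\dots,e_{-r};\qquad
\text{columns }\ e_r,\dots,e_1,W,e_0,\dots,e_{1-r}.
\]
The resulting matrix is block upper triangular. Its diagonal blocks are $z-X_W$ and $2r$
entries $-1$. By Cramer's rule, $\pm z^{-n}\det(z-X_W)$ is an entry of
$(z-X)^{-1}=\sum_{i\ge0}X^iz^{-i-1}$. Hence $X^{n-1-\delta}\ne0$. So $X$ has Jordan type $(n)$, or
$(n-1,1)$ if $\delta=1$, and this is the regular type.
\end{proof}

Fix an even integer $j_0>0$ such that $G$ and $S$ split over $\FF_{q^{j_0}}$. Let $j$ be a
positive multiple of $j_0$, and put $\Phi=F^j$ and $K=\FF_{q^j}$. Then $B$ is $\Phi$-stable. Let
$\Nm:S^\Phi\to S^F$ be the norm $y\mapsto yF(y)\cdots F^{j-1}(y)$, and define a character of
$B^\Phi$ by
\[
\xi(b)=\eta(\Nm b_S)\,\psi(\Tr_{K/k}\ell(b)).
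\]

\begin{lemma}\label{stab}
Suppose that $1\notin\eta$. If $P$ is a $\Phi$-stable parabolic subgroup of $G$ that is not a
Borel subgroup, then $\xi$ is nontrivial on $(B\cap P)^\Phi$.
\end{lemma}

\begin{proof}
We first note that $\xi$ is nontrivial on each $\omega(K^\times)$. Indeed, the norm
$S_O^\Phi\to S_O^F$ is surjective and $F$-invariant, and $S_O^\Phi$ is generated by the subgroups
$\omega(K^\times)$, $\omega\in O$, which $F$ permutes transitively.

Put $\mf a=\mf b\cap\mf p$. If $Z\in\mf a^\Phi$ has no eigenvalue $\pm1$, then
\[
\cay(Z):=(1+Z)(1-Z)^{-1}\in(B\cap P)^\Phi .
\]
This holds because $\cay(Z)$ lies in $G$, the matrix $\cay(Z)-1$ is a polynomial in $Z$ without
constant term, and $B$ and $P$ are cut out of $G$ by conditions $(g-1)M\subset M'$ for subspaces
$M'\subset M$ of the natural module. We have $\cay(Z)_S=\cay(Z_S)$, and
$\ell(\cay Z)=2\ell(Z)$ by subsection \ref{sec2.1}.

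Suppose that $\xi$ is trivial on $(B\cap P)^\Phi$. We draw two consequences.

(i) \emph{The form $\ell$ vanishes on $\mf a$.} If $Z\in\mf a^\Phi$ is nilpotent, then
$1=\xi(\cay(cZ))=\psi(\Tr_{K/k}2c\,\ell(Z))$ for all $c\in K$, so $\ell(Z)=0$. Being the
differential of a homomorphism to $\mathbb G_a$, the form $\ell$ also kills the semisimple
elements of $\mf b$. Finally, $\mf a^\Phi$ is closed under Jordan decomposition and spans $\mf a$.

(ii) \emph{The image $\mf a_S$ of $\mf a$ in $\mf s$ contains no $h_\omega$.} Otherwise
$h_\omega=Z_S$ for some $Z\in\mf a^\Phi$. For $c\in K\setminus\{\pm1\}$, we get from (i) that
$1=\xi(\cay(cZ))=\xi\bigl(\omega(\frac{1+c}{1-c})\bigr)$. These fractions exhaust
$K^\times\setminus\{-1\}$, which generates $K^\times$ since $|K|\ge9$. This contradicts the first
paragraph.

By (ii), and because $\bar k$ is infinite, some $Y\in\mf s$ is orthogonal to $\mf a_S$ but to no
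$h_\omega$. Together with (i) this gives $f+Y\in\mf a^\perp=\mf b^\perp+\mf p^\perp$. By Lemma
\ref{regular}, the nilradical $\mf p^\perp$ contains a regular nilpotent element. This is
impossible: such an element lies in the Lie algebra of only one Borel subgroup, whereas
$\mf p^\perp$ lies in that of every Borel subgroup of $P$.
\end{proof}

\subsection{Changing the torus}

\begin{lemma}\label{sign}
Suppose that $1\notin\eta$. For $w\in W_G$ and a simple reflection $v$, we have
\[
m(R_w+R_{wv},R^H_{S,\eta})=0.
\]
\end{lemma}

\begin{proof}
Put $\mathcal X=\mathcal X(w)\sqcup\mathcal X(wv)$ and $\mathcal Y=\{g\in J:g^{-1}F(g)\in U\}$. The
variety $\mathcal Y$ maps onto the variety of (D4) for $H$, with fibers isomorphic to $N$. By
(D3)--(D5),
\[
m(R_w+R_{wv},R^H_{S,\eta})=\frac1{|J^F||S^F|}\sum_{x\in J^F,\ y\in S^F}
\ov{\nu(x)}\,\eta(y)\,\Lambda\bigl((x,y),\mathcal X\times\mathcal Y\bigr).
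\]
Apply (D3) with $F_0=F^{j_0}$. It then suffices to show, for each $\Phi=F^j$ as above, that
$\Sigma:=\sum\ov{\nu(x)}\eta(y)$ is zero, where the sum runs over
\[
(x,y,\beta,g)\in J^F\times S^F\times\mathcal X\times\mathcal Y\quad\text{with}\quad
\Phi\beta=x\beta,\quad\Phi(g)=xgy .
\]

Adjoin to each quadruple an element $c\in S$ with $\Phi(c)=y^{-1}c$. By Lang's theorem there are
$|S^\Phi|$ choices. Put
\[
h=gc,\qquad b=h^{-1}F(h),\qquad\beta'=h^{-1}\beta .
\]
The triple $(h,c,\beta')$ determines the quadruple, since $x=\Phi(h)h^{-1}$ and
$y=c\,\Phi(c)^{-1}$. The conditions $g\in\mathcal Y$, $x\in J^F$, $\Phi\beta=x\beta$ and
$\beta\in\mathcal X$ become, in this order,
\[
b\in B\text{ with }b_S=c^{-1}F(c),\qquad\Phi(b)=b,\qquad\Phi\beta'=\beta',\qquad
\pos(\beta',bF\beta')\in\{w,wv\}.
\]
They imply $y=(\Nm b_S)^{-1}\in S^F$ and $\ell(x)=\ell(h)^{q^j}-\ell(h)=\Tr_{K/k}\ell(b)$. Thus
$\ov{\nu(x)}\eta(y)=\ov{\xi(b)}$. By Lang's theorem again, each $b\in B^\Phi$ comes from
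$|J^F||S^F|$ pairs $(h,c)$. Therefore
\[
\Sigma=\frac{|J^F||S^F|}{|S^\Phi|}\sum_{\beta'\in\mathcal B^\Phi}\ \
\sum_{\substack{b\in B^\Phi\\ \pos(\beta',bF\beta')\in\{w,wv\}}}\ov{\xi(b)}.
\]
Fix $\beta'$, and let $P$ be the parabolic subgroup of type $\{v\}$ containing the Borel subgroup
$F\beta'$. It is $\Phi$-stable, and the condition on $b$ depends only on the coset $bP$. So the
inner sum runs over a union of cosets of $(B\cap P)^\Phi$, and it vanishes by Lemma \ref{stab}.
\end{proof}

\subsection{Calculation of $m(R^G_{T,\chi},R^H_{S,\eta})$}

\begin{proposition}\label{disjoint}
If $1\notin\eta$, then $m(R^G_{T,1},R^H_{S,\eta})=\epsilon_G\epsilon_T\epsilon_H\epsilon_S$.
\end{proposition}

\begin{proof}
By Lemma \ref{sign}, the number $\sgn(w)\,m(R_w,R^H_{S,\eta})$ does not depend on $w$. Averaging
over $w$, we obtain from (D5) and (D6)
\[
\epsilon_G\epsilon_T\,m(R^G_{T,1},R^H_{S,\eta})=m(\St,R^H_{S,\eta}).
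\]
We compute the right side by Lemma \ref{jordan}, where only $u=1$ contributes. By \eqref{cent},
\eqref{ranks}, and \eqref{ppart} for $W^D\subset V^D$, an element $y$ with support $D$ contributes
\[
\ov{\eta(y)}\;\epsilon_G\epsilon_{G_y}\epsilon_{H_y}\epsilon_S\,
\frac{|G_y^F|_p\,|H_y^F|_{p'}}{|J_y^F|\,|S^F|}
=\ov{\eta(y)}\;\epsilon_H\epsilon_S\,\frac{\kappa_D\,q^{\dim S^D}}{|S^F|}.
\]
The sum over $y$ factors over the orbits. Since $\bar\eta$ sums to $-1$ on each
$S_O^F\setminus\{1\}$, we get
\[
m(\St,R^H_{S,\eta})=\epsilon_H\epsilon_S\prod_O\frac{q^{\dim S_O}-\kappa_O}{|S_O^F|}
=\epsilon_H\epsilon_S.\qedhere
\]
\end{proof}

\begin{proposition}\label{formula}
For all $(T,\chi)$ and $(S,\eta)$,
\[
\epsilon_G\epsilon_T\epsilon_H\epsilon_S\;m(R^G_{T,\chi},R^H_{S,\eta})
=\sum_{\phi\ \mathrm{compatible}}\kappa_D .
\]
\end{proposition}

\begin{proof}
Apply Proposition \ref{disjoint} to each term of Proposition \ref{reduction}. Then use
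\eqref{ranks} and the equality $\epsilon_{T^\phi}\epsilon_{S^D}=\epsilon_T\epsilon_S$.
\end{proof}

\section{Factorization of the multiplicity}\label{sec6}

From now on, $\pm1\notin t$ and $\pm1\notin s$ in the orthogonal case.

\subsection{Proof of Theorem \ref{main1}}

The group $\mathbb S_l\times\mathbb S_{l'}$ acts on the set of \emph{partial bijections}, that is,
bijections from a subset of $\{1,\dots,l'\}$ to a subset of $\{1,\dots,l\}$. Write $|\varphi|$ for
the size of the domain of $\varphi$, and put
\[
M_\kappa(w,w')=\sum_{\varphi\text{ fixed by }(w,w')}\kappa^{|\varphi|}.
\]
Inverting $\varphi$ shows that $M_\kappa(w,w')=M_\kappa(w',w)$.

Let $a$ be an eigenvalue of $t$ or $s$. Its stabilizer in $\Gamma$ is generated by $\gamma^{d_a}$,
or by $\kappa_a\gamma^{d_a}$ in the orthogonal case. This generator acts on the fibers
$t^{-1}(a)\subset\Omega_T$ and $s^{-1}(a)\subset\Omega_S$ by permutations $w_a$ and $w_a'$. Their
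cycle types are the types of the tori $T^*_{[a]}$ and $S^*_{[a]}$. A cycle of $w_a'$ of length $i$
corresponds to an orbit $O$ with $|S_O^F|=q^{id_a}-\kappa_a^i$, so that $\kappa_O=\kappa_a^i$.

By \eqref{labels}, a compatible matching preserves fibers. By equivariance, to give one is to
give, for one $a$ in each orbit $[a]$, a partial bijection from $s^{-1}(a)$ to $t^{-1}(a)$ fixed
by $(w_a,w_a')$. So Proposition \ref{formula} reads
\begin{equation}\label{product}
\epsilon_G\epsilon_T\epsilon_H\epsilon_S\;m(R^G_{T,\chi},R^H_{S,\eta})
=\prod_{[a]}M_{\kappa_a}(w_a,w_a').
\end{equation}
Apply the same formula to $H'[a]\subset G'[a]$ over $\FF_{q^{d_a}}$. There only the eigenvalue $1$
can be matched, and we get
\[
\epsilon_{G'[a]}\epsilon_{T'[a]}\epsilon_{H'[a]}\epsilon_{S'[a]}
\bigl\langle R^{G'[a]}_{T'[a],\theta[a]\otimes1},R^{H'[a]}_{S'[a],1}\bigr\rangle_{H'[a]^F}
=M_{\kappa_a}(w_a,w_a').
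\]
Since $\prod_{[a]}\epsilon_{T'[a]}\epsilon_{S'[a]}=\epsilon_T\epsilon_S\prod_{[a]}\epsilon_{T''[a]}$,
Theorem \ref{main1} follows. \qed

\subsection{Proof of Theorem \ref{main2}}

\begin{lemma}\label{pieri}
For $\lambda\vdash l$ and $\mu\vdash l'$, we have
\[
\bigl\langle M_\kappa,\ (\sgn\cdot\chi_\lambda)\otimes(\sgn\cdot\chi_\mu)
\bigr\rangle_{\mathbb S_l\times\mathbb S_{l'}}=\pm c_\kappa(\lambda,\mu).
\]
\end{lemma}

\begin{proof}
The partial bijections of size $d$ form one orbit. Its stabilizer is
$\mathbb S_d\times\mathbb S_{l-d}\times\mathbb S_{l'-d}$, with $\mathbb S_d$ embedded diagonally. By
Frobenius reciprocity and Pieri's rule, the inner product is $\sum_\rho\kappa^{|\rho|}$, summed over
the partitions $\rho$ such that $\lambda_i-\rho_i$ and $\mu_i-\rho_i$ lie in $\{0,1\}$ for all $i$.

There is no such $\rho$ unless $|\lambda_i-\mu_i|\le1$ for all $i$, so assume this. A row with
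$\lambda_i\ne\mu_i$ forces $\rho_i=\min(\lambda_i,\mu_i)$. Among the $n_j$ consecutive rows with
$\lambda_i=\mu_i=j\ge1$, we may shorten by one box the last $0,1,\dots,n_j$ rows. Every combination
of these choices gives a partition, and the formula follows.
\end{proof}

In \eqref{unip} we have $\epsilon_{T_w}=\pm\sgn(w)$, with a sign independent of $w$. By
\eqref{lusztig} and \eqref{unip}, the character $\pi$ is therefore, up to one sign, the average
over all families of permutations $w=(w_a)$ of
\[
\Bigl(\prod_{[a]}\sgn(w_a)\chi_{\lambda_a}(w_a)\Bigr)\,\epsilon_{T_w}R^G_{T_w^*,t}.
\]
The same holds for $\sigma$. Now \eqref{product} and Lemma \ref{pieri} give
\begin{equation}\label{final}
m(\pi,\sigma)=\prod_{[a]}c_{\kappa_a}(\lambda_a,\mu_a).
\end{equation}
No sign appears, because both sides are nonnegative.

It remains to identify $c_\kappa(\lambda,\mu)$ with $m(\pi_\lambda,\pi_\mu)$. Both are symmetric, so
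we may assume $l\ge l'$. For general linear groups, the representation induced from
$\tau\otimes\pi_\mu$ is irreducible. Its partition at the eigenvalue $1$ is $\mu$, and its other
partitions have the form $(1^i)$ because $\tau$ is generic. As $c_1((1^i),\emptyset)=1$, formula
\eqref{final} for $\GL_l\subset\GL_{l+1}$ gives $m(\pi_\lambda,\pi_\mu)=c_1(\lambda,\mu)$. For
unitary groups with $l-l'$ odd, the equality $m(\pi_\lambda,\pi_\mu)=c_{-1}(\lambda,\mu)$ is
\eqref{final} with $t=1$ and $s=1$.

For unitary groups with $l-l'$ even we quote \cite[Theorem 1.1]{LW2}. Under the hypothesis on $q$
recalled in subsection \ref{sec1.2}, it states that the Fourier-Jacobi multiplicity
$m(\pi_\lambda,\pi_\mu)$ is $1$ if $|\lambda_i-\mu_i|\le1$ for all $i$ and every $n_j$ is even, and
is $0$ otherwise. This number is $c_{-1}(\lambda,\mu)$. \qed

\end{document}
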